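\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Fn}{F^{(n)}}
\newcommand{\Fc}{F^{(c)}}
\newcommand{\Gn}{G^{(n)}}
\newcommand{\Gc}{G^{(c)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Ordering of Lepton Flavor Violating Rates in the Inert Scalar Model for Arbitrary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically how lepton flavor violation (LFV) in the generalized scotogenic model depends on the isospin $J$ of the inert scalar. This extends the numerical doublet--quartet comparison of Chowdhury and Nasri to all representations. Consider degenerate fermions of isospin $J-1/2$, with the physical masses and neutrino parameters held fixed. We prove that $\text{Br}(\mu\to e\gamma)$ increases strictly with $J$ and give optimal bounds on the enhancement. The same ordering holds for $\mu\to ee\overline{e}$ under an explicit condition on the box diagrams, and for $\mu-e$ conversion whenever the fermion to scalar mass ratio is not between $2$ and $8$. Inside that interval the conversion rate of every higher representation has a zero. For scalar dark matter with non-degenerate fermions and complex couplings, the $\mu\to e\gamma$ ordering survives cancellations among generations up to a factor of $7$, and this number is optimal. If the quartic coupling is held fixed instead of the masses, we find, contrary to the earlier result, that $\text{Br}(\mu\to e\gamma)$ decreases with $J$ for degenerate fermions heavier than the scalar.
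\end{abstract}

\section{Introduction}\label{intro}

In the scotogenic model \cite{Tao,Ma}, an inert scalar doublet and singlet fermions generate the neutrino masses at one loop and provide a dark matter (DM) candidate. The same Yukawa couplings induce charged LFV, which was computed in detail in \cite{Toma}. The mechanism also works with larger $SU(2)_L$ multiplets \cite{MaSuematsu,Cai,Law}. It is therefore natural to ask whether a larger multiplet gives a larger signal.

Chowdhury and Nasri \cite{CN} addressed this question by comparing the doublet with a scalar quartet coupled to fermion triplets. In a numerical scan at a scalar mass of $3$ TeV, they found larger rates in the quartet model for $\mu\to e\gamma$, $\mu\to ee\overline{e}$ and $\mu-e$ conversion. Several ingredients of a general comparison are available elsewhere. Cai, He, Ramsey-Musolf and Tsai \cite{Cai} computed the neutrino mass, $\mu\to e\gamma$ and conversion for a scalar sextet with fermion quintuplets. Arnan et al.\ \cite{Arnan} tabulated penguin and box group factors up to triplets. In a study of the muon $g-2$, Calibbi, Ziegler and Zupan \cite{CZZ} obtained the dipole group factor for every representation. LFV has also been studied in three-loop models with large multiplets \cite{CNKNT} and in the singlet-triplet scotogenic model \cite{Rocha,Li}. To our knowledge, no ordering of the rates at fixed neutrino mass has been established for general representations.

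The present limits are $\text{Br}(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG}, $\text{Br}(\mu\to ee\overline{e})<10^{-12}$ \cite{SINDRUM} and $7\times 10^{-13}$ for conversion in gold \cite{SINDRUMII}. The Mu3e, Mu2e and COMET experiments \cite{Mu3e,Mu2e,COMET} aim at improvements of about four orders of magnitude in the last two channels, so the ordering matters for all three processes.

In this paper we express the neutrino mass and the LFV amplitudes in closed form in terms of one integer that labels the model. We then prove inequalities between the rates of different models and identify where they fail. At equal physical masses, the enhancement proposed in \cite{CN} holds for all representations, with explicit factors and explicit exceptions. At equal quartic coupling, which is the comparison made in \cite{CN}, the $\mu\to e\gamma$ ordering is reversed in the scalar DM region. The points where our formulas differ from those of \cite{CN} are noted as they arise.

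Section \ref{model} defines the models and derives the neutrino mass, and section \ref{lfv} gives the LFV amplitudes. The inequalities are stated and proved in section \ref{results}, and section \ref{conclusion} contains our conclusions. Appendices \ref{masses} and \ref{loops} treat the scalar masses and the loop functions.

\section{The Model}\label{model}

The $Z_2$ odd fields are a scalar $\Delta$ with half-integer isospin $J$ and hypercharge $1/2$, and Majorana multiplets $F_i$ with isospin $j=J\mp\frac12$, zero hypercharge and masses $M_i$. The number of generations is arbitrary. We label each model by a nonzero integer,
\begin{equation}
p=\pm\left(J+\tfrac12\right)\qquad\text{for}\qquad j=J\mp\tfrac12 .
\end{equation}
Thus $p=1$ is the original model, which we call the doublet model. The quartet model of \cite{CN} has $p=2$, the model of \cite{Cai} has $p=3$, and that of \cite{MaSuematsu} has $p=-1$. For either sign of $p$,
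\begin{equation}
2j+1=|2p-1|,\qquad \frac{1}{2j+1}\sum_{k=-j}^{j}k^2=\frac{j(j+1)}{3}=\frac{p(p-1)}{3}.
\label{sums}
\end{equation}

Components are labeled by their electric charge. The squared Clebsch--Gordan coefficient that couples a charged lepton and $\Delta^{(k+1)}$ to $F^{(k)}$ is $(J+\frac12\pm k)/(2J+1)=(p+k)/(2p)$. For a neutrino and $\Delta^{(k)}$ it is $(p-k)/(2p)$. In the Condon--Shortley convention the signs do not depend on $k$. Absorbing a constant into the couplings, we have
\begin{equation}
\mathcal{L}\supset y_{i\ell}\sum_{k=-j}^{j}\overline{F_i^{(k)}}\left[\sqrt{w_k}\;\ell_L\,\Delta^{(k+1)}\mp\sqrt{w_{-k}}\;\nu_{\ell L}\,\Delta^{(k)}\right]+\text{h.c.},
\qquad w_k=\frac{p+k}{p\,|2p-1|}.
\label{yuk}
\end{equation}
The weights $w_k$ are non-negative, and eq.~(\ref{sums}) gives
\begin{gather}
\sum_k w_k=1,\qquad q\equiv\sum_k k\,w_k=\frac{p-1}{3},\label{moments}\\
b_p\equiv\sum_k w_k^2=\frac{4p-1}{3p\,|2p-1|},\qquad
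b'_p\equiv\sum_k w_kw_{-k}=\frac{2p+1}{3p\,|2p-1|}.\label{bfactors}
\end{gather}

In the notation of \cite{CN}, the part of the potential that matters at one loop is
\begin{align}
V\supset{}& M_0^2\,\Delta^\dagger\Delta+\alpha\,\Phi^\dagger\Phi\,\Delta^\dagger\Delta+\beta\,\Phi^\dagger\tau^a\Phi\,\Delta^\dagger T^a\Delta\nonumber\\
&+\gamma\left[(\Phi^T\epsilon\tau^a\Phi)(\Delta^TCT^a\Delta)^\dagger+\text{h.c.}\right].
\label{pot}
\end{align}
Here $\langle\Phi\rangle=(0,v/\sqrt2)^T$, the generators of isospin $\frac12$ and $J$ are $\tau^a$ and $T^a$, and $C_{nn'}=(-1)^{J-n}\delta_{n,-n'}$. A rephasing of $\Delta$ makes $\gamma$ real.

\subsection{Mass spectra}\label{spectra}

Write $\Delta^{(0)}=(S+iA)/\sqrt2$ and define
\begin{equation}
m^2=\tfrac12(m_S^2+m_A^2),\qquad \delta=|m_A^2-m_S^2|,\qquad \xi_i=M_i^2/m^2 .
\end{equation}
As shown in appendix \ref{masses}, the states of charge $k$ with $|k|<|p|$ have squared masses $m^2\pm s_k$, where
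\begin{equation}
s_k=\frac{v^2}{4}\sqrt{\beta^2k^2+4\gamma^2(p^2-k^2)},\qquad \delta=2s_0=|p\,\gamma|\,v^2 .
\label{split}
\end{equation}
The state of charge $|p|$ has squared mass $m^2-\beta|p|v^2/4$. Every squared mass therefore lies between $(1-\varepsilon)m^2$ and $(1+\varepsilon)m^2$, with
\begin{equation}
\varepsilon=\frac{|p|\,v^2}{4m^2}\max(|\beta|,2|\gamma|).
\end{equation}
For $J\geq3/2$, the lightest scalar is neutral at tree level only if $|\beta|<2|\gamma|$ \cite{CNSom}, and then $\varepsilon=\delta/(2m^2)$. The values $m=3$ TeV and $\gamma=10^{-5}$ used in \cite{CN} give $\varepsilon\simeq3\times10^{-8}|p|$. As in \cite{CN}, we work at one loop with a nearly degenerate scalar multiplet. We keep the leading order in $\varepsilon$.

\subsection{Neutrino mass generation}\label{numass}

The Majorana mass connects $F^{(k)}$ to $F^{(-k)}$ with a sign $(-1)^k$. By eq.~(\ref{gammaterm}), the scalar line that closes the loop is, up to a sign independent of $k$,
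\begin{equation}
\langle\Delta^{(k)}\Delta^{(-k)}\rangle(l)=(-1)^k\,\frac{\delta\sqrt{p^2-k^2}}{2|p|}\,\frac{i}{(l^2-m^2)^2-s_k^2}.
\end{equation}
The two vertices give $\sqrt{w_kw_{-k}}=\sqrt{p^2-k^2}/|p(2p-1)|$, so all charges contribute with the same sign. The loop integral is that of the doublet model. Absorbing an overall phase into the lepton fields, we obtain $m_\nu=y^T\Lambda y$ with
\begin{equation}
\Lambda_i=\frac{M_i\,\delta}{32\pi^2}\sum_{|k|<|p|}\frac{p^2-k^2}{p^2|2p-1|}\,\frac{f_i(m^2+s_k)-f_i(m^2-s_k)}{2s_k},
\qquad f_i(x)=\frac{x\ln(x/M_i^2)}{x-M_i^2}.
\label{Lexact}
\end{equation}
This holds to all orders in $\beta$ and $\gamma$. By eq.~(\ref{sums}), the group factors in the sum add up to $(2p+1)/(3p)$. Since $f_i'(x)=\int_0^1 u\,du/[ux+(1-u)M_i^2]$, the mean value theorem gives
\begin{equation}
\Lambda_i=\frac{1}{\eta_p}\,\frac{M_i\,\delta}{32\pi^2m^2}\int_0^1\frac{u\,du}{u+(1-u)\xi_i},\qquad \eta_p=\frac{3p}{2p+1},
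\label{Lambda}
\end{equation}
up to a factor between $1/(1+\varepsilon)$ and $1/(1-\varepsilon)$.

For $p=3$ the full sum is $35/9$ times its neutral term. In the normalization of \cite{Cai} the neutral term is $2(3/5)^2$, so we recover the coefficient $14/5$ of their eq.~(16). For $p=2$, apart from the sine of twice the mixing angle, the coefficients of the charged and neutral loops are in the ratio $\sqrt3:1$. The formula printed in \cite{CN} has $\frac12:1$.

The Yukawa couplings follow from the Casas--Ibarra parametrization \cite{Casas}, $y=\Lambda^{-1/2}R\,\hat m_\nu^{1/2}U^\dagger$, where $U$ is the lepton mixing matrix and $R$ is complex orthogonal. For given $m_S$, $m_A$, $M_i$, $\hat m_\nu$, $U$ and $R$, eq.~(\ref{Lambda}) implies
\begin{equation}
y=\sqrt{\eta_p}\;\hat y ,
\label{yscale}
\end{equation}
where $\hat y$ is the Yukawa matrix of the doublet model.

\subsection{Perturbativity}

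For $p\geq1$, the factor $\eta_p$ increases strictly from $1$ towards $3/2$. For $p\leq-1$ it is at most $3$. Thus $\text{Tr}(y^\dagger y)$ has the same order of magnitude in every model. Unitarity of gauge scattering requires $J\leq7/2$ \cite{Hally}, so the physically relevant range is $|p|\leq4$, although our one-loop statements hold for all $p$.

\section{Lepton flavor violating processes}\label{lfv}

We take the rates in terms of form factors from \cite{Hisano,Toma} and set $\text{Br}(\mu\to e\nu\overline\nu)=1$. Higgs penguins are suppressed by light fermion masses and are omitted.

\subsection{$\mu\to e\gamma$}

The branching ratio is
\begin{equation}
\text{Br}(\mu\to e\gamma)=\frac{48\pi^3\alpha_{em}}{G_F^2}\,|A_D|^2 .
\label{brgamma}
\end{equation}
Consider the loop containing $F^{(k)}$ and $\Delta^{(k+1)}$. Each diagram is proportional to the charge of the line that emits the photon, so their sum is an affine function of $k$. Its values at $k=0$ and $k=-1$ are the neutral and charged fermion loop functions of \cite{Hisano}, namely $\Fn$ and $-\Fc$ (appendix \ref{loops}). For general $k$ it is therefore $(k+1)\Fn+k\Fc$. Summing with the weights $w_k$ gives
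\begin{equation}
A_D=\frac{\eta_p}{32\pi^2m^2}\sum_i\hat y^*_{ie}\hat y_{i\mu}\left[(1+q)\Fn(\xi_i)+q\,\Fc(\xi_i)\right].
\label{AD}
\end{equation}
The bracket agrees with eq.~(4.9) of \cite{CZZ}, and for $p=3$ with the combination $5\Fn+2\Fc$ in eq.~(21) of \cite{Cai}. Note that the $\Delta^{++}F^+$ loop contributes $2\Fn+\Fc$, whereas the quartet formula of \cite{CN} assigns $-\Fc$ to it.

\subsection{$\mu\to ee\overline{e}$}

Without the Z-penguin, which is discussed below, the branching ratio is $6\pi^2\alpha_{em}^2W/G_F^2$, where
\begin{align}
W={}&|A_{ND}|^2+\left(\frac{16}{3}\ln\frac{m_\mu}{m_e}-\frac{22}{3}\right)|A_D|^2+\frac16|B|^2\nonumber\\
&+\left(-2A_{ND}A_D^*+\frac13A_{ND}B^*-\frac23A_DB^*+\text{c.c.}\right).
\end{align}
Completing the squares gives
\begin{equation}
W=\frac13|A_{ND}-2A_D|^2+\frac23\left|A_{ND}-2A_D+\frac B2\right|^2+c\,|A_D|^2,
\label{squares}
\end{equation}
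with $c=\frac{16}{3}\ln(m_\mu/m_e)-\frac{34}{3}\simeq17.1$. We will use only $c>17$.

\subsubsection{$\gamma$-penguin contribution}

The argument that led to eq.~(\ref{AD}) applies equally to the non-dipole form factor:
\begin{equation}
A_{ND}=\frac{\eta_p}{96\pi^2m^2}\sum_i\hat y^*_{ie}\hat y_{i\mu}\left[(1+q)\Gn(\xi_i)+q\,\Gc(\xi_i)\right].
\label{AND}
\end{equation}

\subsubsection{Z-penguin contribution}

At $\gamma=0$ and for massless leptons, every propagator and Yukawa vertex in the loop conserves both $T_3$ and $Q$, for any $\beta$. The Z boson then couples to a conserved charge. The Ward identity cancels the flavor changing vertex against the self energies at zero momentum, as was observed for $p=3$ in \cite{Cai}. The coupling $\gamma$ is the only one that breaks the symmetry under opposite rephasings of $\Delta$ and the leptons, so the $\mu eZ$ vertex depends on it only through $\gamma^2$. Relative to the photon penguin, the Z-penguin is thus of order $\delta^2/(m^2m_Z^2)$ or $m_\mu^2/m_Z^2$. We assume $\delta\ll m\,m_Z$ and drop it. For the quartet at $m=3$ TeV and $\gamma=10^{-5}$, one has $\delta^2/(m^2m_Z^2)\simeq2\times10^{-11}$.

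\subsubsection{Box contribution}

In the box without mass insertions, both fermion lines have the same $k$, which gives a weight $w_k^2$. In the box with two Majorana mass insertions, each fermion line joins the vertices $k$ and $-k$. The scalars are $\Delta^{(1+k)}$ and $\Delta^{(1-k)}$, and the weight is $w_kw_{-k}$. The amplitude of each such line is symmetric in the two scalars, so the combinatorial factor is the same as for the doublet. Hence
\begin{equation}
B=\eta_p^2\left(b_pB_D+b'_pB_M\right),
\label{box}
\end{equation}
where the two boxes of the doublet model are \cite{Hisano,Toma}
\begin{align}
e^2B_D&=-\frac{1}{32\pi^2}\sum_{i,i'}\hat y^*_{ie}\hat y_{i\mu}|\hat y_{i'e}|^2\int_0^\infty\frac{s^2\,ds}{(s+m^2)^2(s+M_i^2)(s+M_{i'}^2)},\\
e^2B_M&=\frac{1}{16\pi^2}\sum_{i,i'}(\hat y^*_{i'e})^2\hat y_{ie}\hat y_{i\mu}\int_0^\infty\frac{M_iM_{i'}\,s\,ds}{(s+m^2)^2(s+M_i^2)(s+M_{i'}^2)}.
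\end{align}
Charged fermions contribute to $b'_p$. For the quartet they supply $1/6$ of the total value $b_2'=1/9+1/6$, a term that is absent from \cite{CN}. For a common fermion mass, with $h=\hat y^\dagger\hat y$ and $g=\hat y^T\hat y$, the integrals reduce to the penguin functions:
\begin{equation}
e^2B_D=-\frac{h_{e\mu}h_{ee}}{16\pi^2m^2}\left(\Fn+\Fc\right),\qquad
e^2B_M=\frac{g^*_{ee}g_{e\mu}}{16\pi^2m^2}\left(\Gn-\Fc\right).
\label{boxdeg}
\end{equation}

\subsection{$\mu-e$ conversion in nuclei}

The new fields have no Yukawa couplings to quarks, so only the photon penguin remains. In the nuclear approximation of \cite{Hisano,Toma,CN},
\begin{equation}
\text{CR}(\mu-e)=\frac{4\alpha_{em}^5m_\mu^5\,Z\,Z_{eff}^4F_{\rm nuc}^2}{\Gamma_{\rm capt}}\,|A_{ND}-A_D|^2 .
\label{CR}
\end{equation}
Here $Z$ and $Z_{eff}$ are the charge and effective charge of the nucleus, $F_{\rm nuc}$ is its form factor, and $\Gamma_{\rm capt}$ is the muon capture rate.

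\section{Results and Discussion}\label{results}

\subsection{Parameter space}\label{parameters}

Because $\delta=|p\gamma|v^2$, two models can have the same $\delta$ or the same $\gamma$, but in general not both. We first compare them at equal $m_S$, $m_A$, $M_i$, $\hat m_\nu$, $U$ and $R$. This choice does not depend on how the quartic operator is normalized. Moreover, it is the splitting $|m_A-m_S|$ that inelastic DM scattering bounds from below. The comparison at equal $\gamma$ follows in section \ref{equalgamma}.

We denote by $\E^\gamma_p$, $\E^{3e}_p$ and $\E^{\rm conv}_p$ the three rates of model $p$ divided by those of the doublet model. The penguin amplitudes are controlled by the ratios
\begin{equation}
\rho=\frac{\Fc}{\Fn},\qquad r_n=\frac{\Gn}{3\Fn},\qquad r_c=\frac{\Gc}{3\Fc},\qquad
\theta=\frac{1+\rho}{3},\qquad \psi=\rho\,(2-r_c).
\end{equation}
Appendix \ref{loops} proves that each of them is strictly monotonic in $\xi$, with the values in table \ref{ratios}.

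\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
 & $\rho$ & $r_n$ & $r_c$ & $\theta$ & $\psi$\\\hline
$\xi\to0$ & $2$ & $2/3$ & $-\infty$ & $1$ & $\infty$\\
$\xi=1$ & $1$ & $1$ & $-3$ & $2/3$ & $5$\\
$\xi\to\infty$ & $1/2$ & $\infty$ & $-7/3$ & $1/2$ & $13/6$
\end{tabular}
\caption{Ratios of loop functions. Scalar DM requires $\xi_i\geq1$ for all $i$.}
\label{ratios}
\end{table}

For non-degenerate fermions, write the dipole amplitude of the doublet model as $a=\sum_ia_i$. Here $a_i$ is the $i$-th term of eq.~(\ref{AD}) at $p=1$, and terms with equal masses are combined into one. Unless stated otherwise we assume $a\neq0$, and we define
\begin{equation}
\kappa=\frac{\sum_i|a_i|}{|a|},\qquad \av{f}=\frac1a\sum_ia_i\,f(\xi_i).
\end{equation}
The number $\kappa\geq1$ measures the cancellation among generations in the doublet model. For a common fermion mass, $\kappa=1$ and $\av f=f(\xi)$ for every complex $R$. If $f_-\leq f(\xi_i)\leq f_+$ for all $i$, the triangle inequality gives
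\begin{equation}
\left|\av f-\frac{f_++f_-}{2}\right|\leq\kappa\,\frac{f_+-f_-}{2}.
\label{disk}
\end{equation}
In this notation,
\begin{equation}
A_D=\eta_p\,a\left[1+q+q\av\rho\right],\qquad A_{ND}=\eta_p\,a\left[(1+q)\av{r_n}+q\av{\rho\,r_c}\right].
\label{master}
\end{equation}

\subsection{LFV processes}

\subsubsection{$\text{Br}(\mu\to e\gamma)$}

From eq.~(\ref{master}),
\begin{equation}
\sqrt{\E^\gamma_p}=\eta_p\,\big|1+(p-1)\av\theta\big| .
\label{Egamma}
\end{equation}

\emph{For a common fermion mass and every $p\neq1$, the optimal bounds on the enhancement are}
\begin{equation}
\frac{3p(p+1)}{2|2p+1|}<\sqrt{\E^\gamma_p}<\frac{3p^2}{|2p+1|},
\label{gammabounds}
\end{equation}
\emph{and $\E^\gamma_p=p^2$ at $\xi=1$. The rate increases strictly with $J$ in both series $j=J\mp\frac12$. Every model with $J\geq3/2$ has a larger rate than the doublet model.}

To see this, note that $1+(p-1)\theta$ has a fixed sign for $\frac12<\theta<1$. Hence $\sqrt{\E_p^\gamma}$ is a convex combination of the two sides of eq.~(\ref{gammabounds}), with weights $2-2\theta$ and $2\theta-1$ that do not depend on $p$. The two sides are approached as $\xi\to\infty$ and $\xi\to0$. Both increase strictly with $|p|$ for either sign of $p$. The left side equals $9/5$ at $p=2$ and $1$ at $p=-2$, which proves the last claim.

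\emph{For arbitrary masses with $\xi_i\geq1$, arbitrary complex couplings and $p\geq1$,}
\begin{equation}
\eta_p\left[1+(p-1)\frac{7-\kappa}{12}\right]\leq\sqrt{\E^\gamma_p}\leq\eta_p\left[1+(p-1)\frac{7+\kappa}{12}\right].
\label{kappabounds}
\end{equation}
\emph{The rate increases strictly with $p$ whenever $\kappa\leq7$, and $7$ cannot be replaced by a larger number.}

Indeed, $\frac12<\theta(\xi_i)\leq\frac23$, so eq.~(\ref{disk}) gives $|\av\theta-\frac7{12}|\leq\frac{\kappa}{12}$. This proves eq.~(\ref{kappabounds}). For $\kappa\leq7$ it also gives $\re\av\theta\geq0$. The modulus in eq.~(\ref{Egamma}) is then positive and non-decreasing in $p$, while $\eta_p$ increases strictly. For $\kappa>7$, take two contributing generations with $\xi_1=1$, $a_1=-\frac12(\kappa-1)a$ and $a_2=\frac12(\kappa+1)a$. As $\xi_2$ runs from $1$ to $\infty$, $\av\theta$ falls continuously from $\frac23$ to $(7-\kappa)/12<0$. For any $p>1+12/(\kappa-7)$ it passes through $-1/(p-1)$, where $\E^\gamma_p=0$.

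Optimality here refers to all Yukawa matrices, without imposing the measured oscillation parameters. If some fermions may be lighter than the scalar, the same argument with $\frac12<\theta<1$ gives the optimal condition $\kappa\leq3$.

As an application, take $M_i=m$. Equations (\ref{Lambda}) and (\ref{AD}) give $|A_D|=|p\,\tilde m_{e\mu}|/(6m\delta)$, where $\tilde m=U\hat m_\nu^{1/2}R^\dagger R\,\hat m_\nu^{1/2}U^\dagger$. The MEG II limit \cite{MEG} then reads
\begin{equation}
|\tilde m_{e\mu}|\lesssim\frac{15\ \text{eV}}{J+\frac12}\left(\frac{m}{3\ \text{TeV}}\right)^2\frac{|m_A-m_S|}{100\ \text{keV}} .
\end{equation}

\subsubsection{$\text{Br}(\mu\to ee\overline{e})$}

The functions $\Gn$ and $\Gc$ have opposite signs, so the contributions to this process do not simply add. We take $p\geq1$ and first set $B=0$. Equations (\ref{squares}) and (\ref{master}) give
\begin{equation}
\sqrt W=\eta_p\,|a|\,\|\bx+q(\bx+\bx')\|,\qquad
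\bx=\begin{pmatrix}\varphi\\ \sqrt c\end{pmatrix},\qquad
\bx'=\begin{pmatrix}-\av\psi\\ \sqrt c\,\av\rho\end{pmatrix},
\end{equation}
with $\varphi=\av{r_n}-2$. The function $N(q)=\|\bx+q(\bx+\bx')\|/\|\bx\|$ is convex, with
\begin{equation}
N(0)=1,\qquad N'(0)=\frac{|\varphi|^2-\re(\varphi^*\av\psi)+c\,(1+\re\av\rho)}{|\varphi|^2+c}.
\label{slope}
\end{equation}
A lower bound on $N'(0)$ is therefore a lower bound on the slope for all $q\geq0$.

\emph{For arbitrary masses with $\xi_i\geq1$ and complex couplings with $\kappa\leq3$, the penguin rate increases strictly with $p$.}

In this case table \ref{ratios} and eq.~(\ref{disk}) give $\re\av\rho\geq(3-\kappa)/4\geq0$ and $|\av\psi|\leq(43+17\kappa)/12\leq47/6$. Minimizing over complex $\varphi$, the numerator in eq.~(\ref{slope}) is at least $c-|\av\psi|^2/4>17-2209/144>0$.

\emph{For a common fermion mass and any $\xi$, the penguin rate obeys}
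\begin{equation}
\sqrt{\E_p^{3e}}\ \geq\ \frac{p\,(2p+7)}{3(2p+1)} .
\label{3ebound}
\end{equation}

The right side equals $\eta_p(1+\frac23q)$, so it suffices to show $N'(0)\geq\frac23$. This is equivalent to
\begin{equation}
\tfrac13\varphi^2-\varphi\psi+c\left(\rho+\tfrac13\right)\geq0 .
\end{equation}
For $\xi\leq1$ we have $\varphi<0<\psi$, and every term is positive. For $\xi\geq1$ we have $\psi\leq5\rho$ and $\rho\leq1$. Minimizing over $\varphi$, the left side is at least $17\rho+\frac{17}{3}-\frac{75}{4}\rho^2$. This concave function is positive at $\rho=0$ and $\rho=1$, and hence between them.

\emph{For a common fermion mass, the full rate including the boxes increases strictly with $p$ provided}
\begin{equation}
\frac35\,h_{ee}+\frac{27}{10}\left|\frac{g_{ee}\,g_{e\mu}}{h_{e\mu}}\right|\leq\pi\alpha_{em}.
\label{boxcond}
\end{equation}

To prove this, set $\tau=(|B_D|+|B_M|)/(\sqrt6\,|a|\,\|\bx\|)$. From eq.~(\ref{boxdeg}),
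\begin{equation}
\tau=\frac{2}{\sqrt6\,e^2\,\|\bx\|}\left[(1+\rho)\,h_{ee}+(3\varphi+6-\rho)\left|\frac{g_{ee}\,g_{e\mu}}{h_{e\mu}}\right|\,\right].
\end{equation}
We have $1+\rho<3$ and $\|\bx\|>\sqrt{17}$. The Cauchy--Schwarz inequality gives $3\varphi+6-\rho<3\varphi+\frac{11}{2}\leq(9+\frac{121}{68})^{1/2}\|\bx\|$. Thus $e^2\tau$ is at most the left side of eq.~(\ref{boxcond}), and $\tau\leq\frac14$.

Next, $b'_p\leq b_p$, and $\eta_p^2b_p\leq3/(2p+1)$ because $p(4p-1)\leq4p^2-1$. By eq.~(\ref{squares}), $\sqrt W$ is the length of a vector that the box shifts by $|B|/\sqrt6$. Hence
\begin{equation}
\left|\frac{\sqrt W}{|a|\,\|\bx\|}-\eta_pN(q)\right|\leq\frac{3}{4(2p+1)} .
\end{equation}
From $p=1$ to $p=2$, $\eta_pN$ grows by at least $\frac7{15}$, while the two errors add up to $\frac25$. In each later step it grows by at least $\frac29\eta_3=\frac27$, while the errors add up to at most $\frac9{35}$. The growth exceeds the errors in both cases, which proves the claim.

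Condition (\ref{boxcond}) is not optimized, but some condition is necessary. If $h_{e\mu}=0$ and $g_{ee}g_{e\mu}\neq0$, only $B_M$ survives. Then $\sqrt{\E^{3e}_p}=\eta_p^2b'_p=3p/(4p^2-1)$, which decreases with $p$.

\subsubsection{$\mu-e$ conversion rate}

Equations (\ref{CR}) and (\ref{master}) give
\begin{equation}
\sqrt{\E^{\rm conv}_p}=\frac{p}{2p+1}\left|p+2-\frac{p-1}{\sigma}\right|,\qquad
\sigma=\frac{\av{r_n}-1}{\av{\rho\,(1-r_c)}} .
\label{Econv}
\end{equation}

\emph{For $p\geq2$ and arbitrary masses and couplings, $\E_p^{\rm conv}\leq1$ holds exactly when $\sigma$ lies in the closed disk whose diameter is the real segment}
\begin{equation}
\frac{p(p-1)}{p^2+4p+1}\leq\sigma\leq\frac{p}{p+1}.
\label{window}
\end{equation}
\emph{The rate vanishes at $\sigma=(p-1)/(p+2)$.}

Indeed, the condition is $|p(p+2)\sigma-p(p-1)|\leq(2p+1)|\sigma|$. Since $p(p+2)>2p+1$, this describes a disk symmetric about the real axis. Its real boundary points are $p(p-1)/[p(p+2)\pm(2p+1)]$.

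For a common fermion mass $M$, $\sigma$ is the real function
\begin{equation}
\sigma(\xi)=\frac{\Gn-3\Fn}{3\Fc-\Gc}=\frac{6\xi^2(\xi+3)\ln\xi-17\xi^3+9\xi^2+9\xi-1}{12(3\xi-1)\ln\xi+10\xi^3-54\xi^2+54\xi-10}.
\label{sigma}
\end{equation}
It is negative for $\xi<1$, and it increases strictly from $0$ to $\infty$ for $\xi\geq1$ (appendix \ref{loops}). This leads to the following result.

\emph{For a common fermion mass and each $p\geq2$, the conversion rate has exactly one zero in $\xi$. It fails to exceed the doublet rate on exactly one interval, which contains this zero. All these intervals lie in $2<M/m<8$. Outside this range the rate increases strictly with $p\geq1$.}

The first two statements follow from the monotonicity of $\sigma$. All the segments (\ref{window}) lie in $[\frac2{13},1)$, and
\begin{align}
\sigma(4)&=\frac{1344\ln2-909}{264\ln2-18}\simeq0.137<\frac2{13},\nonumber\\
\sigma(64)&=\frac{9879552\ln2-4419009}{13752\ln2+2403702}\simeq1.007>1,
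\end{align}
which gives the third. For the last, the amplitude depends on $p$ through $\eta_p|\sigma+q(\sigma-1)|$. If $\sigma\leq0$ or $\sigma\geq1$, the two terms do not cancel and this expression increases strictly. If $0<\sigma<\frac2{13}$, then $q(1-\sigma)-\sigma$ is positive and increasing for $p\geq2$, and eq.~(\ref{window}) covers the step from $p=1$ to $p=2$.

The zero of the doublet rate at $\xi=1$ \cite{CN} is therefore moved to larger $\xi$ by higher representations. For the quartet it lies at $\xi\simeq7.2$, inside the range scanned in \cite{CN}, where no such zero was reported. Table \ref{numbers} collects the values of our closed formulas. With the overlap integrals of \cite{Kitano}, the combination in eq.~(\ref{CR}) becomes $A_{ND}-\lambda A_D$, where $\lambda$ depends on the nucleus. The criterion (\ref{window}) then holds with $\sigma=(\av{r_n}-\lambda)/\av{\rho(\lambda-r_c)}$, and the corresponding values of $\xi$ shift.

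\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & quartet ($p=2$) & sextet ($p=3$) & octet ($p=4$)\\\hline
$\E_p^\gamma$ for $\xi\geq1$ & $3.24$--$4$ & $6.61$--$9$ & $11.1$--$16$\\
$\E_p^\gamma$ for $\xi\leq1$ & $4$--$5.76$ & $9$--$14.9$ & $16$--$28.4$\\
$\E_p^{3e}$ (penguins) & $>2.15$ & $>3.44$ & $>4.93$\\
range of $\xi$ with $\E_p^{\rm conv}\leq1$ & $4.4$--$29$ & $8.0$--$35$ & $11$--$40$\\
$\xi$ at which $\text{CR}=0$ & $7.2$ & $13$ & $18$
\end{tabular}
\caption{Comparison with the doublet model at equal masses, for degenerate fermions. The entries are rounded values from eqs.~(\ref{gammabounds}), (\ref{3ebound}), (\ref{window}) and (\ref{sigma}).}
\label{numbers}
\end{table}

\subsubsection{LFV rates at equal quartic coupling}\label{equalgamma}

If $\gamma$ is held fixed, $\delta$ grows as $|p|$, and $\eta_p$ is replaced by $\eta_p/|p|$ in eq.~(\ref{yscale}). All penguin rates are then divided by $p^2$. For a common fermion mass,
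\begin{equation}
\E_p^\gamma\Big|_{\text{equal }\gamma}=\left[1+\frac{p-1}{2p+1}\big(\rho(\xi)-1\big)\right]^2 .
\label{reverse}
\end{equation}
The factor $(p-1)/(2p+1)$ increases from $0$ towards $\frac12$ for $p\geq1$. Table \ref{ratios} then gives the following result.

\emph{At equal $\gamma$, the $\mu\to e\gamma$ rate increases strictly with $p\geq1$ for $\xi<1$ and decreases strictly for $\xi>1$. It always lies between $9/16$ and $9/4$ times the doublet rate.}

For the quartet the ratio is $(4+\rho)^2/25$, which lies between $0.81$ and $1$ for $\xi>1$. The extra states do enlarge the dipole loop. However, they also enlarge the neutrino mass loop by a factor $5/3$, and the Yukawa couplings must decrease to compensate. We therefore do not confirm the enhancement reported in \cite{CN} for $\xi>1$. Neither eq.~(\ref{reverse}) nor the position of the conversion zero depends on the normalization chosen in eq.~(\ref{yuk}).

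\subsubsection{Distinguishing the representations}

For degenerate fermions the Yukawa couplings cancel in the ratio of two penguin rates, a property exploited for the type I seesaw in \cite{Alonso}. Such a ratio does not depend on how different models are compared. Equations (\ref{brgamma}) and (\ref{CR}) give
\begin{equation}
\frac{\text{CR}(\mu-e)}{\text{Br}(\mu\to e\gamma)}=\frac{\alpha_{em}^4G_F^2m_\mu^5Z\,Z_{eff}^4F_{\rm nuc}^2}{12\pi^3\,\Gamma_{\rm capt}}\;X^2,\qquad X=1-\frac{A_{ND}}{A_D}.
\end{equation}

\emph{For a common fermion mass with $\xi\leq1$, the doublet model has $X^2<1/9$, while every other model has $X^2\geq16/25$.}

For $p=1$ we have $X=1-r_n\in[0,\frac13)$. For $|p|\geq2$,
\begin{equation}
X=(1-\omega)(1-r_n)+\omega\,(1-r_c),\qquad \omega=\frac{(p-1)\rho}{p+2+(p-1)\rho}.
\end{equation}
Since $\rho\geq1$, we have $\frac15\leq\frac{p-1}{2p+1}\leq\omega\leq1$. With $r_n\leq1$ and $r_c\leq-3$ this gives $X\geq4\omega\geq\frac45$. For $p=-1$, the ratio $A_{ND}/A_D=(r_n-2\rho r_c)/(1-2\rho)$ is negative, so $X>1$. The doublet bound is approached as $\xi\to0$, and the other bound is attained at $p=2$, $\xi=1$. In the fermionic DM region, the doublet model is thus separated from all the others by a factor of at least $144/25$ in an observable ratio.

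\section{Conclusions}\label{conclusion}

We have compared the LFV rates of the generalized scotogenic model analytically for all representations. Our main findings are the following.

\begin{itemize}
\item At equal masses and neutrino parameters, and for degenerate fermions, $\text{Br}(\mu\to e\gamma)$ increases strictly with $J$ within the optimal bounds (\ref{gammabounds}). For $j=J-\frac12$ and scalar DM, the ordering extends to arbitrary fermion masses and complex couplings under the optimal condition $\kappa\leq7$.

\item For $j=J-\frac12$ and degenerate fermions, $\text{Br}(\mu\to ee\overline e)$ increases with $J$ under the condition (\ref{boxcond}). Its penguin part also increases for non-degenerate fermions with scalar DM and $\kappa\leq3$. The boxes can reverse the ordering.

\item For $j=J-\frac12$, the conversion rate exceeds that of the doublet exactly outside the disk (\ref{window}). For degenerate fermions all exceptions lie in $2<M/m<8$, where each higher representation has a zero. A null conversion search therefore need not constrain a larger multiplet more strongly.

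\item At equal $\gamma$, for $j=J-\frac12$ and degenerate fermions, the $\mu\to e\gamma$ rate stays between $9/16$ and $9/4$ times the doublet rate. It decreases with $J$ in the scalar DM region.

\item For degenerate fermions lighter than the scalar, the ratio of conversion to $\mu\to e\gamma$ separates the doublet model from all the others.
\end{itemize}

These results hold at one loop and at leading order in the scalar mass splittings. We have not imposed the relic density, which selects different mass ranges for different multiplets. For $j=J+\frac12$ we have given all the amplitudes, but we have proved an ordering in $J$ only for $\mu\to e\gamma$.

\appendix

\section{Scalar masses}\label{masses}

The component $\Delta^{(k)}$ has $T_3=k-\frac12$. The first line of eq.~(\ref{pot}) gives it the squared mass
\begin{equation}
m^2-\tfrac14\beta v^2k,\qquad m^2=M_0^2+\tfrac12\left(\alpha+\tfrac14\beta\right)v^2 .
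\end{equation}
In the $\gamma$ term, the Higgs expectation value selects $\frac{v^2}{4}\Delta^TCT^+\Delta$ up to a sign. Using $\langle k+\frac12|T^+|k-\frac12\rangle=\sqrt{p^2-k^2}$, this term becomes
\begin{equation}
V\supset\pm\frac{\gamma v^2}{4}\sum_{|k|<|p|}(-1)^k\sqrt{p^2-k^2}\;\Delta^{(k)}\Delta^{(-k)}+\text{h.c.},
\label{gammaterm}
\end{equation}
where the overall sign does not depend on $k$. For $0<k<|p|$, the mass matrix of $(\Delta^{(k)},\Delta^{(-k)*})$ has diagonal entries $m^2\mp\frac14\beta v^2k$ and off-diagonal entries of modulus $\frac12|\gamma|v^2\sqrt{p^2-k^2}$. Its eigenvalues are $m^2\pm s_k$. The $k=0$ term shifts $m_S^2$ and $m_A^2$ by $\pm\frac12|p\gamma|v^2$. The component with $k=|p|$ has no partner and does not mix.

\section{Loop functions}\label{loops}

Define
\begin{equation}
I_\xi[f]=\int_0^1\frac{f(u)}{d_\xi(u)}\,du,\qquad d_\xi(u)=u+(1-u)\xi .
\end{equation}
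The penguin functions of \cite{Hisano} are
\begin{align}
\Fn&=I_\xi[u^2(1-u)]=\frac{1-6\xi+3\xi^2+2\xi^3-6\xi^2\ln\xi}{6(1-\xi)^4},\\
\Fc&=I_\xi[u(1-u)^2]=\frac{2+3\xi-6\xi^2+\xi^3+6\xi\ln\xi}{6(1-\xi)^4},\\
\Gn&=I_\xi[u^3]=\frac{2-9\xi+18\xi^2-11\xi^3+6\xi^3\ln\xi}{6(1-\xi)^4},\\
\Gc&=-I_\xi[(1-u)^2(2+u)]=\frac{16-45\xi+36\xi^2-7\xi^3+6(2-3\xi)\ln\xi}{6(1-\xi)^4}.
\end{align}
In this order, they tend to $(\frac16,\frac13,\frac13,-\infty)$ as $\xi\to0$ and equal $(\frac1{12},\frac1{12},\frac14,-\frac34)$ at $\xi=1$. Multiplied by $\xi$, they tend to $(\frac13,\frac16,\infty,-\frac76)$ as $\xi\to\infty$. This gives the entries of table \ref{ratios}.

\subsection{Monotonicity}

We use the simplest case of the variation diminishing property of the Cauchy kernel \cite{Karlin}. Suppose that $f<0$ on $(0,u_0)$, that $f>0$ on $(u_0,1)$, and that $I_\xi[f]=0$. For $\xi'>\xi$, the function $K=d_\xi/d_{\xi'}$ increases strictly with $u$. Therefore
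\begin{equation}
I_{\xi'}[f]=\int_0^1\frac{f(u)}{d_\xi(u)}\left[K(u)-K(u_0)\right]du>0 .
\label{lemma}
\end{equation}
Now let $f_2>0$, and let $f_1/f_2$ increase strictly with $u$. Applying eq.~(\ref{lemma}) to $f=f_1-f_2\,I_\xi[f_1]/I_\xi[f_2]$ shows that $I_\xi[f_1]/I_\xi[f_2]$ increases strictly with $\xi$. For $1/\rho$, $r_n$ and $r_c$, the ratios of the integrands are
\begin{equation}
\frac{u}{1-u},\qquad\frac{u}{3(1-u)},\qquad-\frac{2+u}{3u},
\end{equation}
and all three increase with $u$. Thus $r_n$ and $r_c$ increase with $\xi$, while $\rho$, $\theta$ and $\psi$ decrease.

The function $\sigma=(r_n-1)/[\rho(1-r_c)]$ has the sign of $\xi-1$ and tends to infinity with $\xi$. Fix $\xi\geq1$ and put $\sigma_0=\sigma(\xi)\geq0$. With $t=u/(1-u)$, the combination $\Gn-3\Fn-\sigma_0(3\Fc-\Gc)$ has the integrand
\begin{equation}
f=(1-u)^3\left[t^3-3t^2-6\sigma_0t-2\sigma_0\right].
\end{equation}
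By Descartes' rule of signs, $f$ changes sign exactly once, from negative to positive. Equation (\ref{lemma}) then gives $\sigma(\xi')>\sigma_0$ for every $\xi'>\xi$.

\subsection{Effect of the mass splittings}

The correction to the neutrino mass was bounded below eq.~(\ref{Lambda}). For the dipole, the loop with fermion charge $k$ has the integrand $u(1-u)(k+u)$. With split scalars, $1/d_\xi$ is replaced by an average over the mass eigenstates of charge $k+1$, weighted by the squared mixing coefficients. This average differs from $1/d_\xi$ by at most $\varepsilon/[(1-\varepsilon)d_\xi]$. For $p\geq1$ we have $|k+u|\leq p$, so the bracket in eq.~(\ref{AD}) changes by at most
\begin{equation}
\frac{\varepsilon}{1-\varepsilon}\,p\,(\Fn+\Fc)=\frac{3\varepsilon}{1-\varepsilon}\,p\,\theta\Fn\leq\frac{3\varepsilon}{1-\varepsilon}\left[1+(p-1)\theta\right]\Fn .
\end{equation}
The relative change for each generation is thus at most $3\varepsilon/(1-\varepsilon)$, for all $p\geq1$ and all $\xi$.

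\end{document}
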